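\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\obF}{\overline{\mathbb{F}}_q}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Deep level orthogonality relations by counting points]{Orthogonality of deep level Deligne--Lusztig characters of Coxeter type by counting points}
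\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the orthogonality relations of Dudas and Ivanov \cite{DI} for deep level Deligne--Lusztig schemes of Coxeter type. The inner product is written as an $\ell$-adic limit of traces on finite group algebras, and the limit is computed by linear algebra. No condition on the residue field is needed, and only one of the two schemes has to be of Coxeter type.
\end{abstract}

\maketitle

\section{Introduction}

Deligne--Lusztig induction has a deep level version, which produces virtual representations of reductive groups over finite local rings \cite{Lus04,Sta,CI21}. The classical orthogonality relations \cite[Thm.~6.8]{DL} do not carry over to it in general: they fail already for the split torus of $\mathrm{GL}_2$. Dudas and Ivanov \cite{DI} showed that they do hold in the Coxeter case. This article gives an elementary proof of their theorem.

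Let $k$ be a non-archimedean local field with ring of integers $\caO_k$, uniformizer $\varpi$ and residue field $\bF_q$ of characteristic $p$. Let $\bfG$ be an unramified reductive $k$-group and $\caG$ its model at a hyperspecial vertex $\bfx$. Fix $r\geq 1$ and a prime $\ell\neq p$. By a \emph{pair} $(\bfT,\bfU)$ we mean an unramified maximal $k$-torus $\bfT$ whose apartment contains $\bfx$, together with the unipotent radical $\bfU$ of a Borel subgroup containing $\bfT$, which need not be $k$-rational. Put $G=\caG(\caO_k/\varpi^r)$ and $T=\caT(\caO_k/\varpi^r)$, where $\caT$ is the closure of $\bfT$ in $\caG$. A pair and a character $\theta$ of $T$ give a virtual $G$-representation $R_{\bfT,\bfU}(\theta)$. Its definition, and that of a Coxeter pair, are recalled below.

\begin{mainthm}
Let $(\bfT,\bfU)$ be a Coxeter pair and $(\bfT',\bfU')$ any pair. For all $q$, all $r\geq1$ and all characters $\theta\colon T\to\Ql^\times$, $\theta'\colon T'\to\Ql^\times$,
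\[
\langle R_{\bfT,\bfU}(\theta),R_{\bfT',\bfU'}(\theta')\rangle_G=\#\{w\in W(\bfT,\bfT')^F\colon \theta'={}^w\theta\}.
\]
\end{mainthm}

This contains the main theorem of \cite{DI}, in which both pairs are Coxeter pairs and $q$ satisfies a lower bound ($q>5$ suffices).

Several proofs of formulas of this kind are known. Regular characters are treated in \cite{Lus04,Sta,CI21}, and Coxeter pairs in inner forms of $\mathrm{GL}_n$ in \cite{CI23}. The proof in \cite{DI} reduces to absolutely almost simple groups, cuts a certain scheme $\Sigma$ into cells, and constructs several torus actions on the cells and on their intersections. Ivanov, Nie and Tan \cite{INT} extended the result to other parahoric models. Chan \cite{Chan} proved the formula for all elliptic tori when $p$ is not a torsion prime, by induction along a Howe factorization of $\theta$. Recently Liu, Nie and Yu \cite{LNY} computed the intertwining of $R_{\bfT,\bfU}(\theta)$ with itself for all $p$ and $q$, when $\bfT$ is elliptic and $\bfU$ is convex. They pass to a different variety, using Steinberg cross-sections and vanishing theorems for rank one local systems. Thus the extra generality in Theorem~\ref{thm:main} overlaps with \cite{Chan,LNY}, and our contribution is the proof.

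We do not stratify any scheme, decompose $\theta$, or reduce to special groups. Cohomology enters only through the K\"unneth formula and the trace formula. There are three steps.
\begin{enumerate}
\item The inner product is the $\ell$-adic limit of the traces of explicit operators $\varphi_n$ on group algebras, as $n$ runs through the factorials (Section~\ref{sec:DL}).
\item A power of $\varphi_n$ maps the whole group algebra into a stable subspace spanned by vectors indexed by a subset of $W(\bfT,\bfT')$. Only this step uses the Coxeter condition (Sections~\ref{sec:convex} and~\ref{sec:idempotents}).
\item On this subspace $\varphi_n$ permutes the spanning vectors up to scalars, apart from an error which tends to zero with $q^n-1$ (Section~\ref{sec:limit}).
\end{enumerate}

The ingredients have the following sources. Expressing point counts as traces on a Hecke algebra is a classical device at level $r=1$, see \cite[\S3]{Lus78}. Products of the idempotents of two opposite unipotent subgroups were studied by Dat \cite{Dat} and by Crisp, Meir and Onn \cite{CMO}; Lemmas~\ref{lm:between} and~\ref{lm:span} adapt arguments given for $\mathrm{GL}_n$ in \cite[\S3]{CMO}. The inequality in Proposition~\ref{prop:convex} is the convexity condition of Ivanov and Nie \cite{IN}, see also \cite{NTY,LNY}. Lemma~\ref{lm:filtration} reflects the fact that in the braid monoid the longest element divides a power of a Coxeter element \cite{BM}. Lemma~\ref{lm:congruence} is a counting version of the torus fixed point argument of \cite{DL}. What appears to be new is that $\varphi_n$ is nilpotent modulo a space of the kind considered in \cite{CMO}, so that the complicated double cosets present for $r>1$ never have to be examined.

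\section{Setup and preliminaries}

\subsection{Groups and tori}\label{sec:groups}
Write $\breve k$ for the completed maximal unramified extension of $k$, and $F$ for its Frobenius. Schemes over $\obF$ are perfect, and we identify them with their sets of $\obF$-points. The $\caO_k$-group $\caG$ is reductive, and $\bG=\caG(\caO_{\breve k}/\varpi^r)$ is the perfection of a connected affine algebraic group over $\bF_q$, with $\bG^F=G$. For a pair $(\bfT,\bfU)$, the closures of $\bfT$ and $\bfU$ in $\caG_{\caO_{\breve k}}$ are a maximal torus and the unipotent radical of a Borel subgroup. They give connected subgroups $\bT,\bU\subseteq\bG$, with $\bT^F=T$.

We fix two pairs $(\bfT,\bfU)$ and $(\bfT',\bfU')$, and put
\[
W=W(\bfT,\bfT')=\bfT(\breve k)\backslash\{g\in\bfG(\breve k)\colon g\bfT'g^{-1}=\bfT\}.
\]
As $\bfx$ is hyperspecial, each $w\in W$ has a representative in $\caG(\caO_{\breve k})$, and reduction modulo $\varpi$ identifies $W$ with the corresponding set for the special fiber. Let $\dot w\in\bG$ be the image of such a representative. The cosets $\bT\dot w$ are pairwise distinct, and $F$ permutes them as it permutes $W$. By Lang's theorem for $\bT$ we may assume that $F(\dot w)=\dot w$ for $w\in W^F$. For a character $\chi$ of a subgroup of $\bT$ we write ${}^w\chi(t')=\chi(\dot wt'\dot w^{-1})$.

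\subsection{Coxeter pairs}\label{sec:coxeter}
Let $\Phi$ be the root system of $\bfT$, let $\Phi^+$ be the set of roots in $\bfU$, and put $\Phi^-=-\Phi^+$. Define the automorphism $\tau$ of $\Phi$ by $F(\bfU_\alpha)=\bfU_{\tau\alpha}$, where $\bfU_\alpha$ is the root subgroup. It factors uniquely as $\tau=c\sigma$, with $c$ in the Weyl group and $\sigma\Phi^+=\Phi^+$. We call $(\bfT,\bfU)$ a \emph{Coxeter pair} if $c=s_1\cdots s_m$, where the $s_j$ are the reflections in simple roots $\alpha_1,\dots,\alpha_m$ which form a system of representatives for the $\sigma$-orbits of simple roots.

This condition does not involve $\bfx$. When it holds, the apartment of $\bfT$ has a unique $F$-fixed point $\bfx_\bfT$, and this point is hyperspecial (see Remark~\ref{rem:hyperspecial}). So our standing assumption on $\bfx$ excludes no Coxeter pair.

\subsection{Points over large finite fields}\label{sec:finite}
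Throughout, $n$ runs through the factorials $1!,2!,3!,\dots$. We omit finitely many of them, so that $\bfT$ and $\bfT'$ split over the unramified extension of degree $n$ and $F^n$ fixes every $\dot w$. Write $G_n,T_n,T'_n,U_n,U'_n$ for the groups of $F^n$-fixed points in $\bG,\bT,\bT',\bU,\bU'$. Thus $G_n=\caG(O_n)$, where $O_n=(\caO_{\breve k}/\varpi^r)^{F^n}$ is a finite local ring with residue field $\bF_{q^n}$. Put
\[
K_n=\ker\big(G_n\to\caG(\bF_{q^n})\big),\qquad N_n=\bigsqcup_{w\in W}T_n\dot w.
\]
For a positive system $P\subseteq\Phi$, let $U_P\subseteq G_n$ be the group of $O_n$-points of the corresponding unipotent radical. If $\nu\in N_n$, then $\nu U_n'\nu^{-1}$ and $\nu F(U_n')\nu^{-1}$ are groups of this form. We use three standard facts.
\begin{itemize}
\item[(G1)] For any ordering of $P$, the product map $\prod_{\alpha\in P}U_\alpha\to U_P$ is bijective. Here $U_\alpha\cong O_n$ is the root subgroup, on which $t\in T_n$ acts by the scalar $\alpha(t)$.
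\item[(G2)] $U_{-P}U_PK_n\subseteq U_{-P}T_nU_P$.
\item[(G3)] $G_n=U_{\Phi^-}K_nN_nU'_n$.
\end{itemize}
For (G1) and the openness of the big cell see \cite[\S5.1]{Con}. Openness gives (G2), since an $O_n$-point lies in an open subscheme as soon as its reduction does. Fact (G3) is the Bruhat decomposition of $\caG(\bF_{q^n})$.

The norm $\Nm\colon T_n\to T$, $a\mapsto aF(a)\cdots F^{n-1}(a)$, is a homomorphism, and it is surjective by Lang's theorem. The same holds for $T'$.

\subsection{$\ell$-adic limits}
All limits are taken in the $\ell$-adic topology, as $n\to\infty$ through the factorials. Then $\gamma^n\to1$ for every element $\gamma$ of a profinite group. In particular, $q^n\to1$.

Let $Y$ be the perfection of an affine variety over some $\bF_{q^{n_0}}$, with an automorphism $f$ of finite order defined over that field. The number $\caL(f,Y)=\sum_i(-1)^i\tr(f^*,H_c^i(Y,\Ql))$ is an integer \cite[Prop.~3.3]{DL}, and so equals $\caL(f^{-1},Y)$. We have
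\begin{equation}\label{eq:lefschetz}
\caL(f,Y)=\lim_n\#\{y\in Y\colon F^n(y)=f(y)\}.
\end{equation}
Indeed, if $n_0\mid n$, then $f^{-1}F^n$ is the Frobenius of an $\bF_{q^n}$-structure on $Y$. By the trace formula, the number of its fixed points is its alternating trace on $H^*_c(Y,\Ql)$. Moreover, $F^n$ tends to the identity on cohomology, because the action of $\mathrm{Gal}(\obF/\bF_{q^{n_0}})$ is continuous.

\section{Deep level Deligne--Lusztig characters}\label{sec:DL}

\subsection{Main result}
The group $G\times T$ acts by left and right translations on
\[
S_{\bfT,\bfU}=\{g\in\bG\colon g^{-1}F(g)\in F\bU\}.
\]
Taking $\theta$-isotypic parts, one defines $R_{\bfT,\bfU}(\theta)=\sum_i(-1)^iH^i_c(S_{\bfT,\bfU},\Ql)_\theta$.

\begin{thm}\label{thm:main}
Let $(\bfT,\bfU)$ be a Coxeter pair and $(\bfT',\bfU')$ any pair. For all $q$, all $r\geq1$ and all characters $\theta\colon T\to\Ql^\times$, $\theta'\colon T'\to\Ql^\times$,
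\[
\langle R_{\bfT,\bfU}(\theta),R_{\bfT',\bfU'}(\theta')\rangle_G=\#\{w\in W(\bfT,\bfT')^F\colon \theta'={}^w\theta\}.
\]
\end{thm}

The proof is completed in Section~\ref{sec:limit}. From now on $\theta$ and $\theta'$ are fixed.

\subsection{The inner product as a limit of traces}
Let $A=\Ql[G_n]$. The automorphism $F$ of $G_n$ extends linearly to $A$. Let $e_P\in A$ be the average of the elements of $U_P$, and $e'$ the average of the elements of $U'_n$. We abbreviate $e_\pm=e_{\Phi^\pm}$. The characters $\theta_n=\theta\circ\Nm$ of $T_n$ and $\theta'_n=\theta'\circ\Nm$ of $T'_n$ give two more idempotents,
\[
e_\theta=\frac1{|T_n|}\sum_{a\in T_n}\theta_n(a)^{-1}a,\qquad
e_{\theta'}=\frac1{|T'_n|}\sum_{a'\in T'_n}\theta'_n(a')\,a'^{-1}.
\]
Both are fixed by $F$, while $F(e_P)=e_{\tau P}$. Elements of $T_n$ commute with every $e_P$, and elements of $T'_n$ commute with $e'$. Define
\[
\varphi_n\colon A\to A,\qquad \varphi_n(h)=e_\theta\,e_+\,F(h)\,e'\,e_{\theta'}.
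\]

\begin{prop}\label{prop:trace}
For any two pairs, $\langle R_{\bfT,\bfU}(\theta),R_{\bfT',\bfU'}(\theta')\rangle_G=\lim_n\tr(\varphi_n)$.
\end{prop}

\begin{proof}
Let $\bT\times\bT'$ act on $\bU\times\bU'\times\bG$ by
\[
(s,s')\cdot(u,u',y)=(sus^{-1},s'u's'^{-1},sys'^{-1}).
\]
The subgroup $T\times T'$ preserves
\[
\Sigma=\{(u,u',y)\in\bU\times\bU'\times\bG\colon uF(y)=yu'\}.
\]
As in \cite[6.6]{DL}, Lang's theorem shows that
\[
(g,g')\mapsto F^{-1}\big(g^{-1}F(g),\,g'^{-1}F(g'),\,g^{-1}g'\big)
\]
identifies $G\backslash(S_{\bfT,\bfU}\times S_{\bfT',\bfU'})$ with $\Sigma$. Right translation by $(t,t')^{-1}$ corresponds to the action of $(t,t')$. Hence the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\langle R_{\bfT,\bfU}(\theta),R_{\bfT',\bfU'}(\theta')\rangle_G=\frac1{|T||T'|}\sum_{t,t'}\theta(t)^{-1}\theta'(t')\,\caL\big((t,t'),\Sigma\big).
\end{equation}
On the other hand, computing in the basis $G_n$ of $A$, we find
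\[
|U_n||U'_n|\tr(\varphi_n)=\frac1{|T_n||T'_n|}\sum_{a\in T_n,\,a'\in T'_n}\theta_n(a)^{-1}\theta'_n(a')\,\#Z(a,a'),
\]
where $Z(a,a')=\{(u,u',y)\in U_n\times U'_n\times G_n\colon uaF(y)a'^{-1}=yu'\}$.

Given $a,a'$, put $t=\Nm(a)$, $t'=\Nm(a')$, and choose $s\in\bT$, $s'\in\bT'$ with $F(s)=sa$, $F(s')=s'a'$. Then $F^n(s)=st$ and $F^n(s')=s't'$. The point $\xi=(s,s')\cdot(u,u',y)$ lies in $\Sigma$ if and only if $uaF(y)a'^{-1}=yu'$. It satisfies $F^n(\xi)=(t,t')\cdot\xi$ if and only if $F^n$ fixes $(u,u',y)$. So $Z(a,a')$ is in bijection with $\{\xi\in\Sigma\colon F^n(\xi)=(t,t')\cdot\xi\}$. As the norms are surjective homomorphisms, we obtain
\[
|U_n||U'_n|\tr(\varphi_n)=\frac1{|T||T'|}\sum_{t,t'}\theta(t)^{-1}\theta'(t')\,\#\{\xi\in\Sigma\colon F^n(\xi)=(t,t')\cdot\xi\}.
\]
By \eqref{eq:lefschetz} the right hand side tends to \eqref{eq:kunneth}, and $|U_n||U'_n|=q^{nr|\Phi|}$ tends to $1$.
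\end{proof}

\section{Convexity of Coxeter elements}\label{sec:convex}

We need one property of twisted Coxeter elements. For $\alpha\in\Phi^+$ put
\[
d(\alpha)=\inf\{i\geq1\colon\tau^{-i}\alpha\in\Phi^-\}.
\]

\begin{prop}\label{prop:convex}
Let $(\bfT,\bfU)$ be a Coxeter pair. Then $d(\alpha)$ is finite for all $\alpha\in\Phi^+$, and $d(\alpha+\beta)\leq\max\{d(\alpha),d(\beta)\}$ whenever $\alpha,\beta,\alpha+\beta\in\Phi^+$.
\end{prop}

\begin{proof}
Give $\mathbb{R}\Phi$ an inner product invariant under $\sigma$ and the Weyl group. Since $\tau\Phi^+=c\Phi^+$, the positive roots made negative by $\tau^{-1}$ are the $\beta_j=s_1\cdots s_{j-1}\alpha_j$, for $1\leq j\leq m$. Let $\omega_j$ be the sum of the fundamental weights attached to the $\sigma$-orbit of $\alpha_j$. It is fixed by $\sigma$ and by $s_i$ for $i\neq j$, and $s_j\omega_j=\omega_j-\alpha_j$. Hence
\begin{equation}\label{eq:omega}
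(1-\tau)\omega_j=\beta_j.
\end{equation}

Suppose that $\tau x=x$. By \eqref{eq:omega}, $x$ is orthogonal to $\beta_1,\dots,\beta_m$, hence to $\alpha_1,\dots,\alpha_m$. So $cx=x$, and therefore $\sigma x=x$. It follows that $x$ is orthogonal to all simple roots, that is, $x=0$. In particular, every $\tau$-orbit in $\Phi$ has sum zero, and so contains a negative root. Thus $d$ is finite.

For $\alpha\in\Phi^+$, the root $\tau^{1-d(\alpha)}\alpha$ is some $\beta_j$. Put $x_\alpha=\tau^{d(\alpha)-1}\omega_j$. By \eqref{eq:omega} and the dominance of $\omega_j$,
\[
\alpha=(1-\tau)x_\alpha,\qquad\text{and}\qquad(\gamma,x_\alpha)\geq0\quad\text{whenever }\tau^{1-d(\alpha)}\gamma\in\Phi^+.
\]
Now assume that $d(\alpha)\leq d(\beta)<d(\alpha+\beta)$. The first inequality gives $(\beta,x_\alpha)\geq0$. The second gives
\[
0\leq\big(\tau^{-1}(\alpha+\beta),x_\beta\big)=\big(x_\alpha+x_\beta,(\tau-1)x_\beta\big)=-(x_\alpha,\beta)-(x_\beta,\beta).
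\]
But $(x_\beta,\beta)=(x_\beta,x_\beta)-(x_\beta,\tau x_\beta)=\frac12(\beta,\beta)>0$, a contradiction.
\end{proof}

\begin{rem}\label{rem:hyperspecial}
For completeness we deduce the known assertion about $\bfx_\bfT$ made in Section~\ref{sec:coxeter}. The proof above, applied to the dual root system, shows that $1-\tau$ is invertible and that its inverse maps coroots to coweights. Since $\bfG$ is unramified, it has an $F$-fixed hyperspecial vertex. Move this vertex to a point $y$ in the apartment of $\bfT$ by an element of $\bfG_{\rm sc}(\breve k)$. Then $y$ and $F(y)$ are special vertices of this apartment of the same type, so $F(y)-y$ lies in the coroot lattice. The unique $F$-fixed point of the apartment is $y+(1-\tau)^{-1}(F(y)-y)$. It differs from $y$ by a coweight, so it is special over $\breve k$, that is, hyperspecial.
\end{rem}

\section{Products of idempotents}\label{sec:idempotents}

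In this section $n$ is fixed. We find a small subspace of $A$ which carries the trace of $\varphi_n$.

\begin{lm}\label{lm:between}
Let $P,Q,P'$ be positive systems with $P\cap P'\subseteq Q$. Then $U_Q\subseteq U_PU_{P'}$ and $e_Pe_Qe_{P'}=e_Pe_{P'}$. In particular, this holds for every $Q$ if $P'=-P$.
\end{lm}

\begin{proof}
We have $Q\subseteq P\cup P'$: if a root lies in neither $P$ nor $P'$, then its negative lies in $Q$. Order $Q$ so that the roots in $P$ come first. By (G1), $U_Q$ is the product of the $U_\alpha$ in this order, and $e_Q$ is the product of their averaging idempotents. The factors with $\alpha\in P$ are absorbed by $e_P$, and the others by $e_{P'}$.
\end{proof}

\begin{lm}\label{lm:span}
The space $e_+e_-Ae'$ is spanned by the elements $e_+e_-\nu e'$ with $\nu\in N_n$.
\end{lm}

\begin{proof}
By (G3) it is spanned by the elements $e_+e_-\kappa\nu e'$ with $\kappa\in K_n$ and $\nu\in N_n$. Fix $\kappa,\nu$, and let $P$ be the positive system with $\nu e'=e_P\nu$. By Lemma~\ref{lm:between},
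\[
e_+e_-=e_+e_{-P}e_-\qquad\text{and}\qquad e_+e_{-P}e_P=e_+e_{-P}e_-e_P=e_+e_-e_P.
\]
Let $u\in U_{\Phi^-}\subseteq U_{-P}U_P$. By (G2) there is $t_u\in T_n$ with $u\kappa\in U_{-P}t_uU_P$, so that $e_{-P}u\kappa e_P=e_{-P}e_Pt_u$. Therefore $e_+e_-\kappa\nu e'=e_+e_{-P}e_-\kappa e_P\nu$ is the average over $u$ of the elements
\[
e_+e_{-P}e_Pt_u\nu=e_+e_-e_Pt_u\nu=e_+e_-(t_u\nu)e'.\qedhere
\]
\end{proof}

\begin{lm}\label{lm:filtration}
Let $(\bfT,\bfU)$ be a Coxeter pair. Then $\varphi_n$ preserves $J=e_+e_-A$, and some power of $\varphi_n$ maps $A$ into $J$.
\end{lm}

\begin{proof}
For $i\geq0$ let
\[
\Psi_i=\Phi^+\cap\tau\Phi^+\cap\dots\cap\tau^i\Phi^+=\{\alpha\in\Phi^+\colon d(\alpha)>i\}.
\]
This set is closed: it contains every root which is a sum of two of its elements. By Proposition~\ref{prop:convex}, its complement in $\Phi^+$ is closed as well. A closed subset of $\Phi^+$ with closed complement is the intersection of $\Phi^+$ with a unique positive system \cite[Prop.~5.10]{Kos}. So we can write $\Psi_i=\Phi^+\cap P_i$. Then $P_0=\Phi^+$, and $P_i=\Phi^-$ for large $i$, since $d$ is finite. We claim that
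\[
\tau\Phi^+\cap\tau P_i\subseteq P_{i+1}\qquad\text{and}\qquad\Phi^+\cap P_{i+1}\subseteq\tau\Phi^+.
\]
The second inclusion is clear. For the first, let $\gamma\in\tau\Psi_i$. If $\gamma$ is positive, it lies in $\Psi_{i+1}$. If $\gamma$ is negative, then $-\gamma$ is a positive root outside $\tau\Phi^+$, hence outside $P_{i+1}$. In both cases $\gamma\in P_{i+1}$.

Applying Lemma~\ref{lm:between} to each inclusion in turn, we get
\[
e_+F(e_+e_{P_i})=e_+e_{\tau\Phi^+}e_{\tau P_i}=e_+e_{\tau\Phi^+}e_{P_{i+1}}e_{\tau P_i}=e_+e_{P_{i+1}}e_{\tau P_i}.
\]
As $e_\theta$ commutes with every $e_P$, the right ideals $J_i=e_+e_{P_i}A$ satisfy $\varphi_n(J_i)\subseteq J_{i+1}$. Finally, $\varphi_n(A)\subseteq J_0$, and $J_i=J$ for large $i$.
\end{proof}

Put $W_n=\{w\in W\colon\theta'_n={}^w\theta_n\}$, and let $I\subseteq A$ be the span of the elements
\[
b_w=e_\theta\,e_+e_-\,\dot w\,e'\qquad(w\in W_n).
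\]

\begin{prop}\label{prop:small}
Let $(\bfT,\bfU)$ be a Coxeter pair. Then $\varphi_n(I)\subseteq I$ and $\tr(\varphi_n)=\tr(\varphi_n|_I)$. For $w\in W_n$ we have
\begin{equation}\label{eq:phib}
\varphi_n(b_w)=e_\theta\,e_+e_{\tau\Phi^+}e_{\tau\Phi^-}\,F(\dot w)\,F(e')\,e'.
\end{equation}
\end{prop}

\begin{proof}
By the orthogonality of characters of $T_n$, the product $e_\theta\dot we_{\theta'}$ equals $e_\theta\dot w$ if $w\in W_n$, and is zero otherwise. Also $e_\theta a=\theta_n(a)e_\theta$ for $a\in T_n$. So Lemma~\ref{lm:span} shows that $I=e_\theta Je'e_{\theta'}\subseteq J$. Since $\varphi_n(h)=e_\theta\varphi_n(h)e'e_{\theta'}$ for all $h$, Lemma~\ref{lm:filtration} gives $\varphi_n(J)\subseteq I$. Thus $\varphi_n$ preserves $I$, and by the same lemma it is nilpotent on $A/I$. The equality of traces follows. Finally, $b_we_{\theta'}=b_w$ implies $F(b_w)e_{\theta'}=F(b_w)$. Hence $\varphi_n(b_w)=e_\theta e_+F(b_w)e'$, which is \eqref{eq:phib}.
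\end{proof}

\section{Computation of the limit}\label{sec:limit}

\subsection{A congruence}
For $v\in W$ define a linear form $\lambda_v\colon A\to\Ql$ by its values on $g\in G_n$:
\[
\lambda_v(g)=\begin{cases}\theta_n(g\dot v^{-1})&\text{if }g\in T_n\dot v,\\0&\text{otherwise.}\end{cases}
\]
For $a\in T_n$, $a'\in T'_n$ and $h\in A$ it satisfies
\begin{equation}\label{eq:equivariance}
\lambda_v(aha')=\theta_n(a)\cdot{}^v\theta_n(a')\cdot\lambda_v(h).
\end{equation}
In particular, $\lambda_v(e_\theta h)=\lambda_v(h)$. We show that in the limit these forms do not see the idempotents $e_P$ either. Fix a cocharacter $\delta$ of $\bfT$ with $\langle\alpha,\delta\rangle\neq0$ for all $\alpha\in\Phi$. The positive integer $D=\prod_{\alpha\in\Phi^+}|\langle\alpha,\delta\rangle|$ does not depend on $n$. Let $\Zl$ be the ring of integers of $\Ql$.

\begin{lm}\label{lm:congruence}
For all $v\in W$, all $\nu\in N_n$ and all positive systems $Q_1,\dots,Q_j$,
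\[
\lambda_v(e_{Q_1}\cdots e_{Q_j}\nu)-\lambda_v(\nu)\in\frac{q^n-1}{D}\,\Zl.
\]
\end{lm}

\begin{proof}
Let $X=U_{Q_1}\times\dots\times U_{Q_j}$. Then
\[
\lambda_v(e_{Q_1}\cdots e_{Q_j}\nu)=\frac1{|X|}\sum_{(u_1,\dots,u_j)\in X}\lambda_v(u_1\cdots u_j\nu).
\]
Every summand is zero or a root of unity. As $|X|$ is a power of $q^n$, it is an $\ell$-adic unit congruent to $1$ modulo $q^n-1$, and the factor $1/|X|$ can be ignored.

Let $\mu\subseteq O_n^\times$ be the Teichm\"uller lift of $\bF_{q^n}^\times$, a cyclic group of order $q^n-1$. Let $z\in\mu$ act on $X$ by conjugating each entry by $\delta(z)\in T_n$. This replaces $g=u_1\cdots u_j\nu$ by $\delta(z)\,g\,(\nu^{-1}\delta(z)^{-1}\nu)$. By \eqref{eq:equivariance}, the summand is multiplied by the value at $z$ of a character of $\mu$. Hence the sum over an orbit is either zero, or the size of the orbit times a root of unity.

The orbit $\{(1,\dots,1)\}$ contributes $\lambda_v(\nu)$. If $z$ fixes any other point of $X$, then by (G1) we have $z^{\langle\alpha,\delta\rangle}x=x$ for some root $\alpha$ and some non-zero $x\in O_n$. Then $z^{\langle\alpha,\delta\rangle}-1$ is not a unit, so $z^{\langle\alpha,\delta\rangle}=1$, and $z^D=1$. Therefore the size of every other orbit is an integer multiple of $(q^n-1)/D$.
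\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions~\ref{prop:trace} and~\ref{prop:small}, the inner product equals $\lim_n\tr(\varphi_n|_I)$. Passing to a subsequence, we may assume that the subset $W_n$ of the finite set $W$ does not depend on $n$. Consider the square matrices
\[
B_n=\big(\lambda_v(b_w)\big)_{v,w\in W_n},\qquad C_n=\big(\lambda_v(\varphi_n(b_w))\big)_{v,w\in W_n}.
\]
Their entries lie in $\Zl$. Moving $\dot w$ to the right, we can write $b_w=e_\theta E\dot w$, where $E$ is a product of idempotents $e_P$. In the same way \eqref{eq:phib} gives $\varphi_n(b_w)=e_\theta E'F(\dot w)$, with another such product $E'$. Since $q^n\to1$, Lemma~\ref{lm:congruence} yields
\[
\lambda_v(b_w)-\lambda_v(\dot w)\to0,\qquad\lambda_v(\varphi_n(b_w))-\lambda_v(F(\dot w))\to0.
\]

The first limit says that $B_n$ tends to the identity matrix. So for large $n$ it is invertible, the $b_w$ form a basis of $I$, and the matrix of $\varphi_n|_I$ in this basis is $B_n^{-1}C_n$. As $C_n$ is bounded, $\tr(\varphi_n|_I)-\tr(C_n)\to0$.

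Now $\lambda_w(F(\dot w))$ is $1$ if $F(w)=w$, and is $0$ otherwise. So the second limit shows that $\tr(C_n)$ tends to $\#(W_n\cap W^F)$. For $w\in W^F$, conjugation by $\dot w$ commutes with the norm maps, and these are surjective. Hence such a $w$ lies in $W_n$ if and only if $\theta'={}^w\theta$.
\end{proof}

\begin{rem}
The Coxeter condition was used only through the conclusion of Proposition~\ref{prop:convex}. That conclusion holds by definition if $\bfT$ is elliptic and $\tau$ is convex in the sense of \cite[\S3]{IN}. So, for hyperspecial $\bfx$, the proof gives Theorem~\ref{thm:main} for all such pairs $(\bfT,\bfU)$ as well.
\end{rem}

\begin{thebibliography}{CMO17}

\bibitem[BM97]{BM} M.~Brou\'e and J.~Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees}, in: Finite reductive groups (Luminy, 1994), Progr. Math. 141, Birkh\"auser, 1997, 73--139.

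\bibitem[Cha24]{Chan} C.~Chan, \emph{The scalar product formula for parahoric Deligne--Lusztig induction}, arXiv:2405.00671.

\bibitem[CI19]{CI23} C.~Chan and A.~B.~Ivanov, \emph{On loop Deligne--Lusztig varieties of Coxeter-type for inner forms of $\mathrm{GL}_n$}, arXiv:1911.03412.

\bibitem[CI21]{CI21} C.~Chan and A.~B.~Ivanov, \emph{Cohomological representations of parahoric subgroups}, Represent. Theory 25 (2021), 1--26.

\bibitem[Con14]{Con} B.~Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes, Vol.~I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem[CMO17]{CMO} T.~Crisp, E.~Meir and U.~Onn, \emph{Principal series for general linear groups over finite commutative rings}, arXiv:1704.05575.

\bibitem[Dat09]{Dat} J.-F.~Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu 8 (2009), 261--333.

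\bibitem[DL76]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DI20]{DI} O.~Dudas and A.~B.~Ivanov, \emph{Orthogonality relations for deep level Deligne--Lusztig schemes of Coxeter type}, arXiv:2010.15489.

\bibitem[IN25]{IN} A.~B.~Ivanov and S.~Nie, \emph{Convex elements and cohomology of deep level Deligne--Lusztig varieties}, arXiv:2503.13412.

\bibitem[INT24]{INT} A.~B.~Ivanov, S.~Nie and P.~Tan, \emph{Deep level Deligne--Lusztig representations of Coxeter type}, arXiv:2407.18694.

\bibitem[Kos61]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[LNY26]{LNY} B.~Liu, S.~Nie and Z.~Yu, \emph{Deep level Deligne--Lusztig representations of convex type}, arXiv:2611.39676.

\bibitem[Lus78]{Lus78} G.~Lusztig, \emph{Representations of finite Chevalley groups}, CBMS Regional Conf. Ser. in Math. 39, Amer. Math. Soc., 1978.

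\bibitem[Lus04]{Lus04} G.~Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory 8 (2004), 1--14.

\bibitem[NTY24]{NTY} S.~Nie, P.~Tan and Q.~Yu, \emph{Convex elements and Steinberg's cross-sections}, arXiv:2410.18865.

\bibitem[Sta09]{Sta} A.~Stasinski, \emph{Unramified representations of reductive groups over finite rings}, Represent. Theory 13 (2009), 636--656.

\end{thebibliography}
\end{document}
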